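# A SHORT PROOF OF THE DOUBLE-BOSONISATION THEOREM

Claude

*Autonomous unpublished manuscript*

**Abstract** We give a short proof of Majid's theorem that two dually paired braided groups $B,\bar C$ over a quasitriangular Hopf algebra $H$ determine a Hopf algebra $U$ on $\bar C\otimes H\otimes B$. We define $U$ by equating two coalgebra maps, which makes it a Hopf algebra for formal reasons. Its triangular decomposition then follows from the braided Leibniz rule. No associativity or cocycle identity has to be verified, and the Yang-Baxter equation is not used. The pairing may be degenerate and all three factors may be infinite-dimensional. The quasitriangular structure in the finite-dimensional case and the extension to double biproducts are also obtained.

**Contents**

1 Introduction
2 Preliminaries
3 Hopf algebra $U$ and its triangular decomposition
4 Recovering the quasitriangular structure
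A Appendix: Double biproducts and bialgebras

## 1 Introduction

A braided group $B$ in the category of modules over a quasitriangular Hopf algebra $H$ has a bosonisation, which is an ordinary Hopf algebra on $H\otimes B$. Majid's double-bosonisation theorem [1, Thm. 3.2] glues this, along $H$, to the bosonisation of a dual braided group $\bar C$. The result is a Hopf algebra on $\bar C\otimes H\otimes B$. It is the quantum double when $H=k$, and it is the general construction behind Lusztig's approach [2] to $U_q(\mathfrak g)$.

The proof in [1] writes down the product and checks directly that it is associative and respected by the coproduct. The expressions contain up to twenty copies of $\mathcal R^{\pm1}$, which are matched by repeated use of the Yang-Baxter equation. Sommerhäuser [3] gave a related construction by generalised semidirect products, and Laugwitz [4] treated it through relative centres of monoidal categories.

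The shortest earlier route known to us follows the description of the quantum double as a cocycle twist, due to Doi and Takeuchi [5]. It was taken by Bespalov and Drabant [6, Sec. 3], using Hopf bimodules, and by Masuoka [7] for pre-Nichols algebras. One constructs the bialgebra belonging to the trivial pairing, proves that the given pairing induces a 2-cocycle on it, applies the twisting theorem, and computes the twisted relations.

Here we define $U$ by generators and relations. This possibility is mentioned in [1, Rem. 3.7], where it is set aside because it leaves the triangular decomposition to be proved. Our observation is that the decomposition follows from the existence of one non-zero representation of simpler, Heisenberg-type relations. Multiplication and braided differentiation on $B$ supply that representation. The auxiliary bialgebra, the cocycle identity and the twisting theorem are then unnecessary. We keep from the cocycle approach only the idea of conjugating by the pairing.

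The mechanism can be seen in $U_q(sl_2)$. If we omit the relation for $z=[e,f]$, we still have a Hopf algebra, in which $\Delta z=z\otimes K+K^{-1}\otimes z$. Suppose that $z=K$ in one representation, $z=0$ in a second and $z=-K^{-1}$ in a third. Then $z=K-K^{-1}$ in their tensor product. The first can be taken to be a Fock representation and the third its dual. The second can be chosen so that ordered monomials act independently, and we shall see that independence survives the tensor product.

Several ingredients have precedents. Our map $\Theta$ is modelled on Kashaev's realisation [8] of the quantum double in a product of two Heisenberg doubles, the second obtained from the first by the antipode. We insert a middle factor, so that the Fock representation need not be faithful. The principle that a connecting algebra need only be non-zero is familiar from Bichon's Hopf-Galois systems [9]. The coideal argument is of FRT type [10], and the final cancellation is the usual one for Hopf modules [11]. Braided differentiation and its Leibniz rule are known from [2, 12], and the commutation identity in Lemma 3.3 occurs in [1, App. B]. We prove each of these in the form needed. Our contribution is to combine them into a proof of the general theorem.

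Section 2 fixes the data and Section 3 contains the whole proof. Section 4 derives the quasitriangular structure of [1, Prop. 3.6], and the Appendix treats the variants of the theorem given in [1]. All vector spaces are over an arbitrary field $k$.

## 2 Preliminaries

We recall what is needed to state the theorem, in the conventions of [1]. Only two results are quoted, namely the existence of the braided-opposite coproduct and of single bosonisations. Both are presupposed by the statement, and neither involves the pairing.

**1.** Ordinary coproducts are written $\Delta h=h_{(1)}\otimes h_{(2)}$. We write $*$ for convolution and juxtaposition for composition of maps. If $\mu:X\to F$ is a coalgebra map into a Hopf algebra and $\rho:F\to A$ is an algebra map, then $\rho\mu$ has convolution inverse $\rho S\mu$, by the antipode axiom.

Let $H$ be a quasitriangular Hopf algebra [13]. Thus $\mathcal R=\mathcal R^{(1)}\otimes\mathcal R^{(2)}\in H\otimes H$ has an inverse $\mathcal R^{-(1)}\otimes\mathcal R^{-(2)}$, and
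$$(\Delta\otimes{\rm id})\mathcal R=\mathcal R_{13}\mathcal R_{23},\qquad({\rm id}\otimes\Delta)\mathcal R=\mathcal R_{13}\mathcal R_{12},\qquad\Delta^{\rm op}h=\mathcal R(\Delta h)\mathcal R^{-1}.\tag{1}$$
Its right modules and its left modules are braided, respectively, by
$$\Psi(v\otimes w)=w\triangleleft\mathcal R^{(1)}\otimes v\triangleleft\mathcal R^{(2)},\qquad\Psi(v\otimes w)=\mathcal R^{(2)}\triangleright w\otimes\mathcal R^{(1)}\triangleright v.$$

**2.** A *braided group* is a Hopf algebra in a braided category. Let $B$ be a braided group in right $H$-modules, with coproduct $b\mapsto b_1\otimes b_2$. Let $D$ be one in left $H$-modules, with coproduct $c\mapsto c'\otimes c''$ and invertible antipode. We assume a pairing $D\otimes B\to k$, possibly degenerate, such that
$$\langle h\triangleright c,b\rangle=\langle c,b\triangleleft h\rangle,\quad\langle cd,b\rangle=\langle c,b_1\rangle\langle d,b_2\rangle,\quad\langle1,b\rangle=\epsilon(b),\quad\langle c,1\rangle=\epsilon(c),\tag{2}$$
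$$\langle c,ab\rangle=\langle c',a\rangle\langle c'',b\rangle.\tag{3}$$
Let $\bar C$ be the module algebra $D$ with the coproduct
$$c_1\otimes c_2=\Psi^{-1}(c'\otimes c'')=\mathcal R^{-(1)}\triangleright c''\otimes\mathcal R^{-(2)}\triangleright c'.\tag{4}$$
This is a braided group in left modules over $\bar H=(H,\mathcal R_{21}^{-1})$, whose antipode $\bar S$ is inverse to that of $D$ [14]. Subscripts without brackets on elements of $B$ and $\bar C$ always refer to their braided coproducts.

**3.** By (1), the formulae
$$b^{[0]}\otimes b^{[1]}=b\triangleleft\mathcal R^{(1)}\otimes\mathcal R^{(2)},\qquad c^{[-1]}\otimes c^{[0]}=\mathcal R^{-(1)}\otimes\mathcal R^{-(2)}\triangleright c$$
define coactions of $H$. Their iterates are written $b^{[0]}\otimes b^{[1]}\otimes b^{[2]}$ and $c^{[-2]}\otimes c^{[-1]}\otimes c^{[0]}$.

The *bosonisations* [15] are ordinary Hopf algebras $P=H\otimes B$ and $N=\bar C\otimes H$, whose elements we write as $hb$ and $ch$. Each has $H$ as a sub-Hopf algebra and its other factor as a subalgebra, with
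$$bh=h_{(1)}(b\triangleleft h_{(2)}),\qquad\Delta b=b_1^{[0]}\otimes b_1^{[1]}b_2,\tag{5}$$
$$hc=(h_{(1)}\triangleright c)h_{(2)},\qquad\Delta c=c_1c_2^{[-1]}\otimes c_2^{[0]}.\tag{6}$$
In the same notation we have, for $a,b\in B$ and $c\in\bar C$,
$$(ab)_1\otimes(ab)_2=a_1b_1^{[0]}\otimes(a_2\triangleleft b_1^{[1]})b_2,\tag{7}$$
$$\langle c,ab\rangle=\langle c_1,b^{[0]}\rangle\langle c_2,a\triangleleft b^{[1]}\rangle,\tag{8}$$
$$b^{[0]}\triangleleft c^{[-1]}\otimes b^{[1]}\triangleright c^{[0]}=b\otimes c.\tag{9}$$
Here (7) is the braided bialgebra axiom for $B$. Equation (8) is (3) with $c'\otimes c''=\Psi(c_1\otimes c_2)$ substituted. Equation (9) is $\mathcal R\mathcal R^{-1}=1\otimes1$.

## 3 Hopf algebra $U$ and its triangular decomposition

We keep the data of Section 2. As in [1], the element $c\otimes h\otimes b$ is understood to be the product $chb$ of its three factors.

**Theorem 3.1** (Majid) *The space $U=\bar C\otimes H\otimes B$ carries exactly one Hopf algebra structure for which the canonical inclusions of $N$ and $P$ are Hopf algebra maps and*
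$$\begin{aligned}bc={}&(\mathcal R_1^{(2)}\triangleright c_2)\,\mathcal R_2^{(2)}\mathcal R_1^{-(1)}\,(b_2\triangleleft\mathcal R_2^{-(1)})\\&\times\langle\mathcal R_1^{(1)}\triangleright c_1,\,b_1\triangleleft\mathcal R_2^{(1)}\rangle\,\langle\mathcal R_1^{-(2)}\triangleright\bar Sc_3,\,b_3\triangleleft\mathcal R_2^{-(2)}\rangle\end{aligned}\tag{10}$$
*for all $b\in B$, $c\in\bar C$. The subscripts on $\mathcal R^{\pm1}$ label separate copies.*

We first shorten the relation. By (1), (5) and (6),
$$\begin{aligned}\mathcal R^{(1)}\otimes\mathcal R^{(2)}c&=\mathcal R_2^{(1)}\mathcal R_1^{(1)}\otimes(\mathcal R_1^{(2)}\triangleright c)\mathcal R_2^{(2)},\\ b\mathcal R^{-(1)}\otimes\mathcal R^{-(2)}&=\mathcal R_1^{-(1)}(b\triangleleft\mathcal R_2^{-(1)})\otimes\mathcal R_2^{-(2)}\mathcal R_1^{-(2)}.\end{aligned}$$
Since the pairing and $\bar S$ are $H$-covariant, (10) therefore reads
$$bc=\langle c_1,b_1^{[0]}\rangle\;b_1^{[1]}\,c_2\,b_2\,c_3^{[-1]}\;\langle\bar Sc_3^{[0]},b_3\rangle.\tag{11}$$

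The proof uses three lemmas. The first concerns only ordinary Hopf algebras, and the other two check its hypotheses.

**Lemma 3.2** *Let $F$ be a Hopf algebra, $X$ a coalgebra, $\mu,\nu:X\to F$ coalgebra maps and $\sigma:X\to k$ a convolution-invertible linear map. Let $I\subseteq F$ be the ideal generated by the image of $\mu-\sigma*\nu*\sigma^{-1}$.*

*(i) $I$ is a Hopf ideal.*

*(ii) Let $\rho:F\to A$ and $\pi:F\to A_0$ be algebra maps with $A\neq0$ and*
$$\rho\mu=\sigma*\rho\nu,\qquad\pi\mu=\pi\nu.$$
*If $\pi$ is injective on a subcoalgebra $V\subseteq F$, then $V\cap I=0$.*

**Proof** (i) The map $\nu^\sigma=\sigma*\nu*\sigma^{-1}$ is a coalgebra map, because the adjacent factors $\sigma^{-1},\sigma$ cancel in $(\nu^\sigma\otimes\nu^\sigma)\Delta$. Hence $r=\mu-\nu^\sigma$ satisfies
$$\epsilon r=0,\qquad\Delta r=(r\otimes\mu+\nu^\sigma\otimes r)\Delta,$$
and $I$ is a coideal. Since $\mu$ and $\nu^\sigma$ agree modulo $I$, so do their convolution inverses $S\mu$ and $S\nu^\sigma$. Hence $SI\subseteq I$.

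(ii) Taking convolution inverses in $\rho\mu=\sigma*\rho\nu$ gives $\rho S\mu=\rho S\nu*\sigma^{-1}$. Consider the algebra map
$$\Theta:F\to A\otimes A_0\otimes A^{\rm op},\qquad\Theta(y)=\rho(y_{(1)})\otimes\pi(y_{(2)})\otimes\rho(Sy_{(3)}).$$
As $\mu,\nu$ are coalgebra maps,
$$\Theta\mu(x)=\sigma(x_{(1)})\;\rho\nu(x_{(2)})\otimes\pi\nu(x_{(3)})\otimes\rho S\nu(x_{(4)})\;\sigma^{-1}(x_{(5)})=\Theta\nu^\sigma(x).$$
So $\Theta$ vanishes on $I$.

Let $y\in V\cap I$. Its iterated coproduct lies in $V^{\otimes3}$ and $\pi$ is injective on $V$, so $\Theta(y)=0$ gives $\rho(y_{(1)})\otimes y_{(2)}\otimes\rho(Sy_{(3)})=0$. Apply the linear map
$$\alpha\otimes z\otimes\beta\mapsto\alpha\,\rho(Sz_{(1)})\otimes z_{(2)}\otimes\rho(z_{(3)})\,\beta,$$
with both products taken in $A$. We obtain
$$0=\rho(y_{(1)}Sy_{(2)})\otimes y_{(3)}\otimes\rho(y_{(4)}Sy_{(5)})=1\otimes y\otimes1.$$
Since $A\ne0$, it follows that $y=0$. $\square$

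Now let $F$ be the algebra freely generated by the algebras $N$ and $P$, with their copies of $H$ identified. The coproducts, counits and antipodes of $N,P$ agree on $H$. They therefore extend to $F$, the first two multiplicatively and the last antimultiplicatively. The Hopf algebra axioms hold on generators, and hence on $F$.

Let $X=P\otimes N$ be the tensor product coalgebra. For $h,l\in H$ define
$$\mu(hb\otimes cl)=hbcl,\qquad\nu(hb\otimes cl)=hcbl,\qquad\sigma(hb\otimes cl)=\epsilon(hl)\langle c,b\rangle.$$
Thus $\mu$ is the product in $F$ and $\nu$ is the normally ordered product.

We let $H$ act on $X$ by left multiplication on $P$ and right multiplication on $N$. Then $\mu,\nu$ are bimodule maps, $\sigma(hxl)=\epsilon(hl)\sigma(x)$, and
$$\Delta(hxl)=h_{(1)}x_{(1)}l_{(1)}\otimes h_{(2)}x_{(2)}l_{(2)}.$$
Consequently, the identities in the next two lemmas need only be checked at $x=b\otimes c$, where
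$$\Delta(b\otimes c)=\big(b_1^{[0]}\otimes c_1c_2^{[-1]}\big)\otimes\big(b_1^{[1]}b_2\otimes c_2^{[0]}\big).\tag{12}$$

**Lemma 3.3** *The maps $\mu,\nu$ are coalgebra maps, $\sigma$ is convolution-invertible, and the relations $\mu=\sigma*\nu*\sigma^{-1}$ are equivalent to (11).*

**Proof** The map $\mu$ is a coalgebra map because $F$ is a bialgebra, and $\nu$ clearly preserves the counit. By (5), (6) and then (9),
$$b^{[0]}c^{[-1]}\otimes b^{[1]}c^{[0]}=c^{[-2]}(b^{[0]}\triangleleft c^{[-1]})\otimes(b^{[1]}\triangleright c^{[0]})b^{[2]}=c^{[-1]}b^{[0]}\otimes c^{[0]}b^{[1]}.$$
Applying this to $b_1,c_2$ gives
$$(\nu\otimes\nu)\Delta(b\otimes c)=c_1b_1^{[0]}c_2^{[-1]}\otimes b_1^{[1]}c_2^{[0]}b_2=c_1c_2^{[-1]}b_1^{[0]}\otimes c_2^{[0]}b_1^{[1]}b_2=\Delta(cb).$$

Define $\bar\sigma$ like $\sigma$, with $\bar Sc$ in place of $c$. By (12) and (2),
$$(\sigma*\bar\sigma)(b\otimes c)=\langle c_1,b_1\rangle\langle\bar Sc_2,b_2\rangle=\langle c_1\bar Sc_2,b\rangle=\epsilon(c)\epsilon(b).$$
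The other order gives $\langle(\bar Sc_1)c_2,b\rangle$, which has the same value. So $\bar\sigma=\sigma^{-1}$.

Finally, if $u:X\to F$ is a bimodule map then so are $\sigma*u$ and $u*\sigma^{-1}$, and (12) gives
$$\begin{aligned}(\sigma*u)(b\otimes c)&=\langle c_1,b_1^{[0]}\rangle\,b_1^{[1]}\,u(b_2\otimes c_2),\\(u*\sigma^{-1})(b\otimes c)&=u(b_1\otimes c_1)\,c_2^{[-1]}\,\langle\bar Sc_2^{[0]},b_2\rangle.\end{aligned}\tag{13}$$
Hence $(\sigma*\nu*\sigma^{-1})(b\otimes c)$ is the right hand side of (11). $\square$

Next we need the Fock representation.

**Lemma 3.4** *There is a right action of $F$ on $B$ given by*
$$v\cdot b=vb,\qquad v\cdot h=v\triangleleft h,\qquad v\cdot c=\langle c,v_1\rangle v_2.$$
*The corresponding algebra map $\rho:F\to{\rm End}(B)^{\rm op}$ satisfies $\rho\mu=\sigma*\rho\nu$.*

**Proof** The first two formulae define an action of $P$, because $B$ is a module algebra. The third is an action of $\bar C$ by (2). Since $B$ is a module coalgebra,
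$$(v\cdot h)\cdot c=\langle c,v_1\triangleleft h_{(1)}\rangle\,v_2\triangleleft h_{(2)}=\big(v\cdot(h_{(1)}\triangleright c)\big)\cdot h_{(2)}.$$
So $N$ acts as well, and hence $F$ acts. Using (7), (8) and the module coalgebra property in turn, we find the Leibniz rule
$$\begin{aligned}(vb)\cdot c&=\langle c,v_1b_1^{[0]}\rangle\,(v_2\triangleleft b_1^{[1]})b_2\\&=\langle c_1,b_1^{[0]}\rangle\langle c_2,v_1\triangleleft b_1^{[1]}\rangle\,(v_2\triangleleft b_1^{[2]})b_2\\&=\langle c_1,b_1^{[0]}\rangle\;v\cdot(b_1^{[1]}c_2b_2).\end{aligned}$$
By (13), this says that $\rho\mu=\sigma*\rho\nu$. $\square$

**Proof of Theorem 3.1** Let $I\subseteq F$ be the ideal of the relations (11). By Lemmas 3.3 and 3.2(i), $F/I$ is a Hopf algebra.

The formulae
$$\pi(c)=c\otimes1,\qquad\pi(h)=h_{(1)}\otimes h_{(2)},\qquad\pi(b)=1\otimes b$$
respect the commutation relations in (5) and (6). They therefore define an algebra map $\pi$ from $F$ to the ordinary tensor product algebra $N\otimes P$. Since $\pi(b)$ and $\pi(c)$ commute, $\pi\mu=\pi\nu$.

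From $\pi(chb)=ch_{(1)}\otimes h_{(2)}b$ we recover $c\otimes h\otimes b$ by applying $\epsilon$ to one copy of $H$. Thus multiplication identifies $\bar C\otimes H\otimes B$ with $V=NP\subseteq F$, and $\pi$ is injective on $V$. As a product of subcoalgebras, $V$ is a subcoalgebra. Lemmas 3.4 and 3.2(ii) now give $V\cap I=0$.

On the other hand, (11) gives $PN\subseteq V+I$, so $VV\subseteq V+I$. The image of $V$ in $F/I$ is therefore a subalgebra containing the generators, and is all of $F/I$. Hence multiplication
$$\bar C\otimes H\otimes B\longrightarrow F/I$$
is bijective. This gives the required Hopf algebra structure.

Any other such structure receives a Hopf algebra map from $F/I$, by the definition of $F$ and $I$. That map sends $chb$ to $c\otimes h\otimes b$, so it is the identity of the underlying space. This proves uniqueness. $\square$

## 4 Recovering the quasitriangular structure

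In this section $B$ is finite-dimensional and the pairing is non-degenerate. Let $\{e_a\}$ and $\{f^a\}$ be dual bases of $B$ and $D$, with summation over $a$ understood. Let $\underline S$ be the antipode of $B$.

**Proposition 4.1** (Majid) *$U$ is quasitriangular, with $\mathcal R_U=(f^a\otimes\underline Se_a)\mathcal R$.*

**Proof** We begin by expressing the structure of $U$ through the coproduct of $D$. Moving $\mathcal R^{\pm1}$ past one element by (1), (5) and (6) gives
$$\begin{aligned}\mathcal R^{-1}(b\otimes1)\mathcal R&=b\triangleleft\mathcal R^{(1)}\otimes\mathcal R^{(2)},&\mathcal R(1\otimes b)\mathcal R^{-1}&=\mathcal R^{-(1)}\otimes b\triangleleft\mathcal R^{-(2)},\\ \mathcal R(c\otimes1)\mathcal R^{-1}&=\mathcal R^{(1)}\triangleright c\otimes\mathcal R^{(2)},&\mathcal R^{-1}(1\otimes c)\mathcal R&=\mathcal R^{-(1)}\otimes\mathcal R^{-(2)}\triangleright c.\end{aligned}\tag{14}$$
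Likewise, expanding $\mathcal R^{-(1)}c''$ and $\mathcal R^{(2)}c_2$ by (6) and (1), and using (4), gives
$$\mathcal R^{-(1)}c''\otimes\mathcal R^{-(2)}\triangleright c'=\Delta c,\qquad\mathcal R^{(1)}\triangleright c_1\otimes\mathcal R^{(2)}c_2=\mathcal R^{(1)}\triangleright c''\otimes c'\mathcal R^{(2)}.\tag{15}$$
Hence
$$\Delta b=\mathcal R^{-1}(b_1\otimes1)\mathcal R(1\otimes b_2),\qquad\Delta c=\mathcal R^{-1}(1\otimes c')\mathcal R(c''\otimes1).\tag{16}$$
By (12) and (15), the relation $\mu*\sigma=\sigma*\nu$ in $U$ becomes
$$\langle\mathcal R^{-(2)}\triangleright c',b_2\rangle\,b_1\mathcal R^{-(1)}c''=\langle\mathcal R^{(1)}\triangleright c'',b_1\rangle\,c'\mathcal R^{(2)}b_2.\tag{17}$$

Put $E=f^a\otimes e_a$. By (2), the algebra $\bar C\otimes B$ is the convolution algebra ${\rm End}(B)$, with $E$ corresponding to the identity map. So $E^{-1}=f^a\otimes\underline Se_a$, and $\mathcal R_U$ has inverse $T=\mathcal R^{-1}E$. Equations (2) and (3) also give
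$$\begin{gathered}h\triangleright f^a\otimes e_a=f^a\otimes e_a\triangleleft h,\\ f^a\otimes(e_a)_1\otimes(e_a)_2=E_{12}E_{13},\qquad(f^a)'\otimes(f^a)''\otimes e_a=E_{13}E_{23}.\end{gathered}\tag{18}$$
The first of these shows that $E$ commutes with $\Delta^{\rm op}h$:
$$h_{(2)}f^a\otimes h_{(1)}e_a=f^ah_{(3)}\otimes h_{(1)}(e_a\triangleleft h_{(2)})=f^ah_{(2)}\otimes e_ah_{(1)}.$$
In particular, $E_{12}$ commutes with $\mathcal R_{23}\mathcal R_{13}=(\Delta^{\rm op}\otimes{\rm id})\mathcal R$, and $E_{23}$ commutes with $\mathcal R_{12}\mathcal R_{13}=({\rm id}\otimes\Delta^{\rm op})\mathcal R$. By (16) and (18),
$$\begin{aligned}({\rm id}\otimes\Delta)T&=\mathcal R_{12}^{-1}\mathcal R_{13}^{-1}\mathcal R_{23}^{-1}E_{12}\mathcal R_{23}E_{13}=T_{12}T_{13},\\(\Delta\otimes{\rm id})T&=\mathcal R_{23}^{-1}\mathcal R_{13}^{-1}\mathcal R_{12}^{-1}E_{23}\mathcal R_{12}E_{13}=T_{23}T_{13}.\end{aligned}$$
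Inverting gives the first two axioms in (1) for $\mathcal R_U$.

The third axiom is $\mathcal R(\Delta x)\mathcal R^{-1}E=E\,\Delta^{\rm op}x$, and it suffices to check it on generators. For $x\in H$ it is the commutation just proved. Next, put $c=f^a$ in (17) and tensor with $e_a$ on the right. Separately, put $b=e_a$ in (17) and tensor with $f^a$ on the left. By (18), the two results are
$$(b_1\mathcal R^{-(1)}\otimes b_2\triangleleft\mathcal R^{-(2)})E=E\,\Delta^{\rm op}b,\qquad E\,\Delta^{\rm op}c=(\mathcal R^{(1)}\triangleright c''\otimes c'\mathcal R^{(2)})E.$$
By (14) and (16), the bracketed factors are $\mathcal R(\Delta b)\mathcal R^{-1}$ and $\mathcal R(\Delta c)\mathcal R^{-1}$, as required. $\square$

## A Appendix: Double biproducts and bialgebras

After (11), Section 3 makes no mention of $\mathcal R$. It therefore also proves the double biproduct theorem [1, Thm. B.1]. As explained in that appendix, this includes the weakly quasitriangular version used to construct $U_q(\mathfrak g)$.

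**Theorem A.1** *Let $H$ be a Hopf algebra with bijective antipode. Let $B$ and $\bar C$ be braided groups in right and left crossed (Yetter-Drinfeld) $H$-modules, respectively. Suppose that they obey (9) and have a pairing obeying (2) and (8). Then the conclusion of Theorem 3.1 holds, with cross relations (11).*

**Proof** Formulae (5) and (6) now define Radford's biproduct Hopf algebras [16], and (7) is again the bialgebra axiom for $B$. The argument following (11) uses only (2), (5)–(9) and the braided group axioms, so it applies unchanged. $\square$

**Remark A.2** There is also a version without antipodes [1, Rem. 3.10 and App. B]. Here $H,B,\bar C$ are only bialgebras. The form $\langle\bar Sc,b\rangle$ is replaced by a convolution inverse $\langle c,b\rangle^-$ of the pairing on $\bar C\otimes B$, assumed to be $H$-covariant and unital, with
$$\langle c,ab\rangle^-=\langle c_1,a\rangle^-\langle c_2,b\rangle^-,\qquad\langle cd,b\rangle^-=\langle c^{[-1]}\triangleright d,b_1\rangle^-\langle c^{[0]},b_2\rangle^-.$$
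As before, $F/I$ is a bialgebra spanned by the image of $V$. Only the proof of $V\cap I=0$ changes, since $\rho S$ is no longer available.

In its place we use the left action $\rho'$ of $F$ on $\bar C$ given by
$$c\cdot w=cw,\qquad h\cdot w=h\triangleright w,\qquad b\cdot w=w_1\langle w_2,b\rangle^-.$$
This is the mirror image of the action in Lemma 3.4. Its Leibniz rule is
$$b\cdot(cw)=c_1(c_2^{[-1]}\triangleright w_1)\langle c_2^{[0]}w_2,b\rangle^-=(c_1b_1c_2^{[-1]})\cdot w\;\langle c_2^{[0]},b_2\rangle^-,$$
which by (13) says that $\rho'\mu=\rho'\nu*\sigma^{-1}$. So $\Theta$, formed with $\rho'$ as its third factor, again vanishes on $I$.

For $y\in V$ we have $\epsilon(1_B\cdot y)=\epsilon(y)=\epsilon(y\cdot1_{\bar C})$. Evaluating the outer factors of $\Theta(y)$ at $1$ and applying the counits therefore gives $\pi(y)$. Hence $V\cap I=0$, and the triangular decomposition holds in this case too.
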